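\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Parallel Greedy Without Overhead:\\ Deterministic Linear-Work Set Cover and Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm approximates set cover within $H_s=1+1/2+\dots+1/s$, where $s$ is the size of the largest set. Polylogarithmic-depth versions of it have been studied since 1989, but each gives something up. On inputs of size $m$, they need $m\poly(\log m)$ work [Berger, Rompel, Shor FOCS'89], or use randomness [Blelloch, Peng, Tangwongsan SPAA'11], or achieve only the ratio $O(\log s\log\log m)$ [Ghaffari, Jiang 2026].

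We give a deterministic algorithm for weighted set cover with $O(m)$ work, $\poly(\log m)$ depth, and ratio $H_s+o(1)$. The same algorithm approximates maximum coverage within $1-1/e-o(1)$. The work is optimal, and so are the ratios up to lower-order terms unless $\mathsf{P}=\mathsf{NP}$. We build on the gradual rounding of quadratic potentials over bundles, due to Ghaffari and Grunau [FOCS'25]. We apply it to a schedule for the sets, computed once before any set is chosen.
\end{abstract}

\tableofcontents

\section{Introduction and Related Work}
The greedy algorithm for set cover is simple, its approximation ratio is essentially the best possible, and with unit costs it runs in linear time. It also makes its choices one at a time. Can a deterministic parallel algorithm of polylogarithmic depth match both its ratio and its running time? This paper shows that it can, up to an additive $o(1)$ in the ratio. We first describe the setting and the earlier algorithms, and then our results.

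\subsection{Context}
\paragraph{Parallel Model} We use the work-depth model on a PRAM with concurrent reads and arbitrary concurrent writes. The \emph{work} of an algorithm is its total number of operations, and its \emph{depth} is its number of parallel steps. Words have $\Theta(\log m)$ bits, and the usual arithmetic and bitwise operations take unit time.

\paragraph{Set Cover and the Greedy Algorithm} An instance consists of a universe $U$ and a family $\F$ of nonempty sets whose union is $U$, with a cost $c(S)>0$ for each $S\in\F$. We write $m=\sum_{S\in \F}|S|$ for the input size and $s=\max_{S\in\F}|S|$. The task is to cover $U$ at minimum cost. The greedy algorithm repeatedly takes the set with the most uncovered elements per unit of cost, and has ratio $H_s\le 1+\ln s$~\cite{Joh74,Lov75,Chv79}. A ratio of $(1-\alpha)\ln|U|$ is NP-hard for every constant $\alpha>0$~\cite{DS14}. In \emph{maximum coverage}, we choose $k$ sets to cover as many elements as possible. There the greedy ratio is $1-1/e$, and any better constant is NP-hard~\cite{Fei98}.

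\paragraph{State of the Art in Parallel Set Cover} Berger, Rompel, and Shor~\cite{BRS89} came within a factor $1+\eps$ of the greedy guarantee in polylogarithmic depth. Their analysis needs only pairwise independence, so their algorithm can be derandomized, with $m\poly(\log m)$ work. Blelloch, Peng, and Tangwongsan~\cite{BPT11} brought the expected work down to $O(m)$ for every fixed $\eps$, using a random order of the sets.

For a long time, derandomization itself seemed to cost a polylogarithmic factor in work. Ghaffari and Grunau~\cite{GG25} reduced this factor to $\poly(\log\log m)$ for maximal independent set, maximal matching, and the problem of hitting a constant fraction of a given collection of sets. Ghaffari and Jiang~\cite{GJ26} and Hutton and Melrod~\cite{HM26b} then reached linear work for maximal independent set and $(\Delta+1)$-coloring. Ghaffari and Jiang also gave the first deterministic linear-work algorithm for set cover, with ratio $O(\log s\log\log m)$. This left open whether the greedy ratio, or even $O(\log s)$, is attainable deterministically in linear work.

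\begin{center}
\begin{tabular}{llll}
 & Ratio & Work & Deterministic\\ \hline
\cite{BRS89} & $(1+\eps)\cdot$ greedy bound & $m\poly(\log m)$ & yes\\
\cite{BPT11} & $(1+\eps)\cdot$ greedy bound & $O(m)$ expected, for fixed $\eps$ & no\\
\cite{GJ26} & $O(\log s\log\log m)$ & $O(m)$ & yes\\
This paper & $H_s+o(1)$ & $O(m)$ & yes
\end{tabular}
\end{center}

\subsection{Our Results}
In all statements, $\kappa\ge1$ is an arbitrary constant and costs are positive integers of $O(\log m)$ bits.

\begin{restatable}{theorem}{setcover}\textnormal{(\textbf{Set Cover Algorithm})}\label{thm:cover}
There is a deterministic parallel algorithm with $O(m)$ work and $\poly(\log m)$ depth that computes a set cover of cost at most $H_s+1/\log^{\kappa}m$ times the minimum cost of a fractional set cover.
\end{restatable}

\begin{restatable}{theorem}{maxcover}\textnormal{(\textbf{Maximum Coverage Algorithm})}\label{thm:max}
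There is a deterministic parallel algorithm with $O(m)$ work and $\poly(\log m)$ depth that computes a sequence of sets whose first $k$ members, for every $k$, approximate maximum $k$-coverage within $1-1/e-1/\log^\kappa m$.
\end{restatable}

To our knowledge, these ratios were not known with linear work even for randomized algorithms. Both theorems follow from a statement about the greedy process itself. Call a sequence $S_1,\dots,S_t$ of sets an \emph{$\eps$-greedy order} if it covers $U$ and, with $U_i=U\setminus(S_1\cup\dots\cup S_{i-1})$, every $S_i$ meets $U_i$ and satisfies
\[
\frac{|S_i\cap U_i|}{c(S_i)}\ \ge\ (1-\eps)\,\frac{|T\cap U_i|}{c(T)}\qquad\text{for all }T\in\F .
\]

\begin{restatable}{theorem}{greedy}\textnormal{(\textbf{Greedy Order Algorithm})}\label{thm:greedy}
There is a deterministic parallel algorithm that, given any $\eps\in[1/\log^\kappa m,\,1/2]$, computes an $\eps$-greedy order using $O(m)$ work and $\poly(\log m)$ depth. The constant in the work bound does not depend on $\eps$.
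\end{restatable}

\paragraph{A note on the bounds} The hidden constants and the exponent of the depth depend on $\kappa$. That exponent is large, and we have not tried to reduce it. As in~\cite{GJ26}, the input comes with cross pointers between its two incidence lists (Section~\ref{sec:basics}). Building these from an unordered list of pairs requires integer sorting, for which no deterministic linear-work, polylogarithmic-depth algorithm is known.

\subsection{Our Technique in a Nutshell}
\paragraph{Warm up---Disjoint groups} We begin with a situation in which no symmetry breaking is needed.

\begin{mdframed}
Suppose that $\F$ is already split into $\poly(\log m)$ groups, each consisting of pairwise disjoint sets. Lower a threshold $\tau$ in factors of about $1+\eps$. For each value of $\tau$, visit the groups one after another. In the current group, take all sets that have at least $\tau$ uncovered elements per unit of cost. These sets do not affect each other, so the outcome is an $O(\eps)$-greedy order, and there are only $\poly(\log m)$ steps. The remaining task is to maintain a counter for each set at constant cost per update, which we do in Lemma~\ref{lem:counter}.
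\end{mdframed}

\paragraph{General instances} Disjoint groups usually do not exist. An element that lies in $\sqrt m$ sets appears many times in some group. Let $d_g(e)$ be the number of sets of group $g$ that contain $e$. We ask only that the \emph{excess}
\[
X=\sum_{e\in U}\Big(\max_g d_g(e)-1\Big)
\]
be at most $m/\poly(\log m)$. Two issues then arise.
\begin{enumerate}
\item[(1)] Conflicts inside a group must be resolved. We use a routine with polylogarithmic work overhead, and show it only the incidences $(S,e)$ with $d_g(e)\ge2$. This may be almost the whole input, and a set may be shown many times. However, each call covers the elements of about an $\eps$ fraction of the incidences it sees. An element is covered only once, during the turn of a single group, so it pays for the conflicts of that group alone. All calls together therefore have size $O(X/\eps)$.
\item[(2)] The partition must be found in linear work. Following Ghaffari and Grunau~\cite{GG25}, we cut the sets around each element into bundles, define a quadratic potential on each bundle, and round a fractional assignment in stages without increasing the total potential. They afford large bundles by discarding part of the instance in every stage. We need all groups, so we cannot discard anything. Instead, we never list the pairs in a bundle. Each piece of a bundle is summarized by a histogram that fits into one word, and a bundle of size $b$ is processed with $b-1$ operations on histograms.
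\end{enumerate}

\paragraph{Related Work on the Ingredients} Besides~\cite{GG25}, we borrow the following ideas. Fixing pairwise independent choices by relative shifts along a tree of identifiers goes back to Han and Igarashi~\cite{HI90,Han96}, who built on Luby~\cite{Lub88}. Packing many counters into a word to remove work overheads is central in~\cite{GJ26}. Hutton and Melrod~\cite{HM26a} obtain linear work for graph problems by running a work-inefficient routine on the pieces of a partition, one piece after another. Our conflict resolution routine is a version of the selection step of~\cite{BRS89}, and its output resembles the maximal nearly independent sets of~\cite{BPT11}. What we add is the excess as the measure of a partition, the charging argument in (1), and a linear-work algorithm for partitions of small excess.

\section{Preliminaries}
\subsection{Basic notations and input format}\label{sec:basics}
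\paragraph{Input} The sets are numbered $0,\dots,N-1$, where $N\le m$. An \emph{incidence} is a pair $(S,e)$ with $e\in S$. Every set and every element has an array of its incidences, in arbitrary order, and the two copies of each incidence point to each other. Logarithms are to base $2$, and $m$ is assumed to exceed a sufficiently large constant.

\paragraph{Standard operations} Prefix sums, segmented sums, and compaction of $k$ items take $O(k)$ work and $O(\log k)$ depth. Comparison sorting takes $O(k\log k)$ work and $O(\log k)$ depth. See~\cite{Jaj92}. An additive $\poly(\log m)$ work term in each of $\poly(\log m)$ steps sums to $O(m)$, and we ignore such terms.

\paragraph{Tables} A function of at most $\frac12\log m$ bits that is computable in $\poly(\log m)$ time can be tabulated with $O(m)$ work and $\poly(\log m)$ depth. We use a constant number of such tables. In particular, the most significant bit of a word can be found in constant time.

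\subsection{Sorting Subroutines}
The first subroutine is standard.

\begin{lemma}[\textbf{Small-Key Sorting}]\label{lem:sort}
An array of $k$ records with keys in $\{1,\dots,R\}$ can be sorted stably using $O(k+R)$ work and $O(R+\log k)$ depth.
\end{lemma}
\begin{proof}
Cut the array into chunks of $R$ records and count the keys of each chunk sequentially. This gives at most $k+R$ counts. A prefix sum over the counts, ordered by key and then by chunk, tells each chunk where its records with each key begin in the output. A second sequential scan of each chunk writes them there.
\end{proof}

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT14}]\label{lem:fusion}
On a word RAM with $w$-bit words, a set of $k$ one-word integers can be maintained deterministically under insertions and rank queries in $O(1+\log k/\log w)$ time per operation.
\end{lemma}

Consequently, one processor can sort $\poly(\log m)$ distinct integers in time linear in their number.

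\subsection{Gradual Rounding with Polylogarithmic Overhead}
The next lemma is a form of the derandomization in~\cite{Lub88,HI90}. Given a coloring $\chi$ of a family of sets, let $o(S,e)$ be the number of sets $S'\neq S$ that contain $e$ and have the same color as $S$. Given weights $w(S,e)\geq0$ on the incidences, let
\[
\Psi(\chi)=\sum_{(S,e)}w(S,e)\,o(S,e),
\]
and let $\Psi_0$ be the value of $\Psi$ when all sets have the same color.

\begin{lemma}[\textbf{Weighted Rounding Lemma}]\label{lem:weighted}
Consider a list of $\mu\le m$ incidences with weights of $O(\log m)$ bits, and an integer $k=O(\log m)$. A coloring $\chi$ with $2^k$ colors and $\Psi(\chi)\le 2^{-k}\Psi_0$ can be computed deterministically using $\mu\poly(\log m)$ work and $\poly(\log m)$ depth.
\end{lemma}
\begin{proof}
We fix the colors one bit at a time. After each bit, we replace every element by one copy for each current color among its sets. It thus suffices to treat $k=1$.

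Number the sets consecutively, place them at the leaves of a balanced binary tree, and give them all color $0$. Process the levels bottom-up. At a node whose left and right subtrees hold the sets $A$ and $B$, we either keep the colors in $B$ or flip them all. Let $n_{A,a}(e)$ be the number of sets of color $a$ in $A$ that contain $e$, and let $w_{A,a}(e)$ be the total weight of their incidences with $e$. Define the same quantities for $B$. If we add $z\in\{0,1\}$ to the colors in $B$, the pairs with one set in $A$ and one in $B$ contribute
\[
\sum_e\sum_{a\in\{0,1\}}\Big(w_{A,a\oplus z}(e)\,n_{B,a}(e)+n_{A,a\oplus z}(e)\,w_{B,a}(e)\Big)
\]
to $\Psi$. The two values of this expression add up to the contribution of these pairs to $\Psi_0$, and we choose the smaller one. Later flips affect all of $A\cup B$ equally. Every pair of sets is separated at exactly one node, so $\Psi\le\Psi_0/2$ at the end. A level is processed by sorting the incidences by node and element and taking segmented sums.
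\end{proof}

\section{Partitions of Small Excess}
This section computes the groups. Recall that $d_g(e)$ is the number of sets in group $g$ that contain $e$, and write $x(e)=\max_g d_g(e)-1$.

\begin{restatable}{lemma}{partition}\textnormal{(\textbf{Partition Lemma})}\label{lem:partition}
Given a positive integer $K\le\poly(\log m)$, a partition of $\F$ into $Q=\poly(\log m)$ groups with $\sum_{e\in U}x(e)\le m/K$ can be computed deterministically using $O(m)$ work and $\poly(\log m)$ depth.
\end{restatable}

We first present one rounding step, and then iterate it a constant number of times.

\subsection{One Rounding Step}
A \emph{bundle} is a nonempty collection of incidences of one element. We identify it with the indices of the corresponding sets. A \emph{bundle system} is a partition of all $m$ incidences into bundles. Each bundle is stored as an array in increasing order of index, with cross pointers to the arrays of the sets. The \emph{potential} of a bundle system is $\Phi=\sum_B\binom{|B|}{2}$. A coloring of the sets \emph{refines} the system by splitting every bundle into its color classes.

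\begin{lemma}[\textbf{Bundle Rounding Lemma}]\label{lem:step}
Let $q=\lceil\sqrt{\log m}\,\rceil$. Consider a bundle system with potential $\Phi$ whose bundles have size at most $b\le\poly(\log m)$. Using $O(m)$ work and $\poly(\log m)$ depth, we can deterministically compute a coloring $\pi:\F\to\mathbb{Z}_q$ and the refined system, such that the refined system has potential at most $\Phi/q$.
\end{lemma}
\begin{proof}
The refined potential is the number of monochromatic pairs of indices within bundles, where a pair is counted once for each bundle that contains it. We describe the coloring first and its implementation second.

\paragraph{The merge schedule} We maintain a partition of $\{0,\dots,N-1\}$ into intervals, called \emph{clusters}. Initially all clusters are singletons and all colors are $0$. Let $L=\lceil\log m\rceil$, and cut the indices into \emph{blocks} of $L$ consecutive indices, of which the last may be shorter. Adjacent clusters are merged in two phases.
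\begin{itemize}
\item In round $j=1,\dots,L-1$, in every block, the cluster of positions $0,\dots,j-1$ is merged with the singleton at position $j$, if that position exists.
\item In round $L+\ell$, for $\ell=0,1,\dots$, aligned runs of $2^\ell$ blocks are merged in pairs, as in a binary tree. This continues until one cluster remains.
\end{itemize}
There are $O(\log m)$ rounds. In each merge we choose a shift $z\in\mathbb Z_q$ and add it to all colors in the right cluster.

Consider the pairs within bundles that have one index in each of the two merging clusters. Each such pair becomes monochromatic for exactly one value of $z$. We choose the $z$ that minimizes the number of monochromatic pairs, so at most a $1/q$ fraction of the pairs become monochromatic. Later shifts change both colors of a pair equally, and each pair is considered in exactly one merge. Hence the refined potential is at most $\Phi/q$.

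\paragraph{Storing the colors} We store $\pi(i)$ as the sum of a value for $i$ and a value for the block of $i$, so a color is read in constant time. A shift in the first phase changes the value of one index. A round of the second phase changes at most $\lceil N/L\rceil$ block values. Applying all shifts therefore takes $O(m)$ work.

\paragraph{Events} The members of a bundle $B$ that lie in one cluster are consecutive in the array of $B$. We call them a \emph{segment}. If $B$ meets both clusters of a merge, then exactly one pair $i<i'$ of consecutive members of $B$ has $i$ in the left cluster and $i'$ in the right one. We call $(B,i,i')$ an \emph{event} of that merge. Every pair of consecutive members is an event of exactly one merge, so there are fewer than $m$ events.

The round of an event can be computed in constant time. If $i$ and $i'$ are in the same block, it is $i'\bmod L$. Otherwise it is $L$ plus the position of the highest bit in which $\lfloor i/L\rfloor$ and $\lfloor i'/L\rfloor$ differ, with positions counted from $0$. Using the cross pointers, we attach each event to its incidence in the array of set $i'$. Concatenating these arrays lists the events in order of $i'$. We then sort them stably by round, using Lemma~\ref{lem:sort}. Within a round, the events are still ordered by $i'$, so the events of each merge are contiguous. All this takes $O(m)$ work.

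\paragraph{Histograms} For a segment $I$ with first member $f$, define
\[
h_I(a)=|\{i\in I:\pi(i)-\pi(f)=a\}|\qquad\text{for }a\in\mathbb Z_q.
\]
This histogram does not change when the cluster of $I$ is shifted. It occupies $O(q\log b)=o(\log m)$ bits. We store it at the first member of $I$, and we keep pointers between the first and last members of $I$.

Consider an event with left segment $I$ and right segment $J$, whose first members are $f$ and $f'$. Let $\theta=\pi(f')-\pi(f)$ before the shift. Under shift $z$, the number of monochromatic pairs in $I\times J$ is
\[
v(z)=\sum_{a\in\mathbb Z_q}h_I(a+\theta+z)\,h_J(a).
\]
The whole vector $v$ has $o(\log m)$ bits and is a function of $(h_I,h_J,\theta)$, so one table lookup produces it. Once $z$ is chosen, another lookup gives the new histogram
\[
h_{I\cup J}(a)=h_I(a)+h_J(a-\theta-z).
\]
The pointers are updated in constant time. Different events of one round involve disjoint segments, so they can be processed in parallel.

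\paragraph{Choosing the shift} For a merge with $k$ events, we must add their vectors $v$ and find a smallest coordinate. If $k=0$, we use $z=0$. Otherwise we cut the events into $\lceil k/q\rceil$ chunks of at most $q$ events and add the vectors of each chunk sequentially. The coordinates of a chunk sum are at most $qb^2$. Thus the sum still has $o(\log m)$ bits, and each addition takes constant time.

If there is only one chunk, a table lookup gives the best shift. If there are several, then $k>q$. We unpack every chunk sum into $q$ words, add these coordinatewise, and take a minimum, using $O(q\lceil k/q\rceil)=O(k)$ work. So all merges together take $O(m)$ work, and each round has $O(\log m)$ depth.

\paragraph{Refining the bundles} We concatenate the bundle arrays and sort the result stably by color, using Lemma~\ref{lem:sort} and updating the cross pointers. Each color class of each bundle is then contiguous and in increasing order of index, as required.
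\end{proof}

\subsection{Wrap Up}
\partition*
\begin{proof}
Let $b=2K$. Cut the array of each element $e$, of length $d(e)$, into $\lceil d(e)/b\rceil$ bundles of size at most $b$. Sort each bundle on one processor, using Lemma~\ref{lem:fusion}. This takes $O(m)$ work and $O(b)$ depth, and yields a bundle system with $\Phi\le bm/2=Km$.

Let $r$ be the least integer with $q^r\ge 2K^2$. Then $r=O(1)$. We apply Lemma~\ref{lem:step} $r$ times, and define the group of a set as the tuple of its $r$ colors. There are $Q=q^r=\poly(\log m)$ groups. In the language of rounding, after $j$ steps a set is spread evenly over the $q^{r-j}$ groups that extend its first $j$ colors, and no step increases the expected final potential.

For an original bundle $B$, let $P_B$ be the number of pairs in $B$ that end up in the same group. Then
\[
\sum_B P_B\le Km/q^r\le m/(2K).
\]
Since $k\le1+\binom k2$ for every integer $k\geq 0$, each group contains at most $1+P_B$ members of $B$. Summing over the bundles of $e$ gives
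\[
x(e)\ \le\ \lceil d(e)/b\rceil-1+\sum_{B\text{ of }e}P_B\ \le\ d(e)/b+\sum_{B\text{ of }e}P_B .
\]
Summing over all elements gives $\sum_e x(e)\le m/b+m/(2K)=m/K$.
\end{proof}

\section{Greedy Orders}
This section proves Theorem~\ref{thm:greedy}. We first give the routine that resolves conflicts within a group, then the counters, and then the algorithm that combines them with the Partition Lemma. Throughout, $r(S)$ denotes the current number of uncovered elements of $S$. The parameter $\delta$ is a power of two with $1/\poly(\log m)\le\delta\le1/2$.

\subsection{Selection Inside a Group}
The input of the routine is a family $\mathcal A$ of sets, with a target $t(S)>0$ of $O(\log m)$ bits for each set. The uncovered elements of $S$ are given in two parts. Some are given in an explicit nonempty list. The others are \emph{private}: they belong to no other set of $\mathcal A$, and only their number is given. Let $\mu\le m$ be the total length of the lists.

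\begin{lemma}[\textbf{Selection Lemma}]\label{lem:select}
There are an absolute constant $a$ and a deterministic algorithm, with $O(\mu\log^a m/\delta)$ work and $\poly(\log m)$ depth, that picks a sequence of sets from $\mathcal A$ such that
\begin{itemize}
\item each picked set $S$ covers at least $(1-\delta)\,t(S)$ elements that are uncovered at its turn, and
\item afterwards, each unpicked set $S\in\mathcal A$ has $r(S)<t(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a set \emph{live} if it is unpicked and $r(S)\ge t(S)$. A set that stops being live never becomes live again. The \emph{degree} of an uncovered listed element is the number of live sets that contain it.

We run phases for $D=2^{\lceil\log\mu\rceil},\dots,4,2$. All degrees are at most $D$ at the start of phase $D$. Call an uncovered listed element \emph{heavy} if its degree exceeds $D/2$. The phase repeats the round below until no heavy element remains. After the last phase, no uncovered element is in two live sets, and we pick all remaining live sets. Each of them covers $r(S)\ge t(S)$ new elements, and then no set is live.

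\paragraph{One round} We consider only the incidences between live sets and uncovered listed elements, and only the sets that have such an incidence. Let $\eta$ be the number of heavy elements. Let $h(S)$ be the number of heavy elements in $S$, and let $h=\sum_S h(S)\ge\eta D/2$. Let $u(S)$ be $h(S)/(\delta r(S))$ rounded up to a power of two, or $0$ if $h(S)=0$. Define
\[
w(S,e)=u(S)+\begin{cases}1&\text{if $e$ is heavy,}\\0&\text{otherwise.}\end{cases}
\]
The set $S$ has at most $r(S)$ incidences, so $\sum_e w(S,e)\le 2h(S)/\delta+h(S)\le3h(S)/\delta$. All degrees are at most $D$, so $\Psi_0\le3Dh/\delta$. Lemma~\ref{lem:weighted} gives a coloring with $8D/\delta$ colors and $\Psi\le3h/8$. Define
\[
\operatorname{score}(S)=h(S)-\sum_e w(S,e)\,o(S,e).
\]
The scores add up to $h-\Psi\ge h/2$. Hence some color class has total score at least
\[
\frac{\delta}{8D}\cdot\frac h2\ \ge\ \frac{\delta\eta}{32}.
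\]
We take a class of maximum total score. Call a set $S$ in this class \emph{clean} if $\sum_e o(S,e)\le\delta\, r(S)$. We pick all clean sets of the class, in any order.

\paragraph{Analysis of a round} A clean set $S$ has at least $(1-\delta)r(S)\ge(1-\delta)t(S)$ uncovered elements that lie in no other set of the class. This proves the first property.

A clean set also has at least $h(S)-\sum_{e\text{ heavy}}o(S,e)\ge\operatorname{score}(S)$ heavy elements that lie in no other set of the class. A set that is not clean has $\operatorname{score}(S)\le h(S)-u(S)\,\delta\, r(S)\le0$. Thus the round covers at least $\delta\eta/32$ heavy elements.

No element becomes heavy during a phase, so a phase has $O(\log m/\delta)$ rounds. There are $O(\log m)$ phases. Each round consists of one call to Lemma~\ref{lem:weighted} and a constant number of sorts and segmented sums on at most $\mu$ records. The bounds follow.
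\end{proof}

\subsection{Counting Uncovered Elements}
When $\eps$ is small, a set may be inspected at many thresholds, so we cannot afford to recount its elements each time. We maintain the counts explicitly.

\begin{lemma}[\textbf{Counter Lemma}]\label{lem:counter}
Let $R\le\poly(\log m)$. After preprocessing with $O(m)$ work and $O(\log m)$ depth, we can support the following operations, each in $\poly(\log m)$ depth.
\begin{itemize}
\item Read $r(S)$, using $O(1+|S|/R)$ work. Many sets can be read in parallel.
\item Given a batch of sets that have not been given before, mark their elements as covered. Any $\poly(\log m)$ such batches take $O(m)$ work in total.
\end{itemize}
\end{lemma}
\begin{proof}
Cut the array of each set into pieces of $R$ incidences, and keep the number of uncovered elements of each piece. To read $r(S)$, add the counters of its pieces.

For a batch, every incidence of a given set whose element is still uncovered writes its own address to that element. The successful writers identify the newly covered elements without repetition. We mark these elements, list all their incidences, and follow the cross pointers to the positions of these incidences in the arrays of the sets. We sort the incidences by position modulo $R$, using Lemma~\ref{lem:sort}. Then we go through the $R$ residues sequentially. A piece has at most one position with a given residue, so the incidences with that residue can decrement their counters simultaneously.

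Over all batches, each incidence is handled at most once from the side of its set and once from the side of its element.
\end{proof}

\subsection{Wrap Up}
\greedy*
\begin{proof}
Let $\delta$ be the largest power of two that is at most $\eps/3$.

\paragraph{Thresholds} Let $W=O(\log m)$ be such that all costs are at most $2^W$. The \emph{thresholds} are the numbers in $[2^{-W},m]$ of the form $(1+j\delta)2^i$, with integers $i$ and $0\le j<1/\delta$. There are $R=O(\log m/\delta)$ of them. If $r(S)>0$, the \emph{level} of $S$ is the largest threshold that is at most $r(S)/c(S)$. A set of level $\tau$ satisfies
\[
\tau\le r(S)/c(S)<(1+\delta)\tau .
\]
Given $r(S)$, the level is computed in constant time from the length and the leading $1+\log(1/\delta)$ bits of $\lfloor r(S)2^W/(\delta\, c(S))\rfloor$.

\paragraph{Preprocessing} We apply Lemma~\ref{lem:partition} with $K=\lceil\log^a m/\delta^2\rceil$, where $a$ is the constant of Lemma~\ref{lem:select}. This gives $Q$ groups. We also initialize Lemma~\ref{lem:counter} with parameter $R$.

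Call an incidence $(S,e)$ \emph{shared} if $d_g(e)\ge2$ for the group $g$ of $S$. To find the shared incidences, we concatenate the arrays of the elements and sort them stably by group. Incidences with the same element and group then become adjacent. Each set stores its shared incidences in a separate \emph{shared list}.

Finally, we create a bucket for each pair $(\tau,g)$ of a threshold and a group, and \emph{file} every set under its level and group. A batch of sets is filed by sorting it with Lemma~\ref{lem:sort} and giving each bucket a pointer to its part of the sorted array. A bucket collects only $\poly(\log m)$ such pointers.

\paragraph{The algorithm} We go through the thresholds $\tau$ in decreasing order, and for each $\tau$ we go through the groups $g$. Step $(\tau,g)$ is as follows.
\begin{enumerate}
\item Remove all sets from bucket $(\tau,g)$ and read their values $r(S)$. We say that these sets are \emph{visited}. A visited set is \emph{active} if $r(S)\ge\tau c(S)$.
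\item Delete the covered elements from the shared list of every active set.
\item Pick every active set whose shared list is now empty.
\item Apply Lemma~\ref{lem:select} to the other active sets, with their shared lists and with targets $t(S)=(1-\delta)\tau c(S)$. Pick the sets that it returns, in its order.
\item Mark the elements of the picked sets as covered. Read $r(S)$ again for every visited set that was not picked. Discard the set if $r(S)=0$, and otherwise file it under its current level.
\end{enumerate}
The call in line 4 is valid. An uncovered element of $S$ outside its shared list belongs to no other set of group $g$, so it is private. The number of such elements is $r(S)$ minus the length of the list. For the same reason, the sets picked in line 3 do not change $r(S)$ for any other set $S$ of the group.

\paragraph{Correctness} A visited set that is not picked ends the step with $r(S)<\tau c(S)$. For an inactive set this already held in line 1, and for an active set it follows from Lemma~\ref{lem:select}. So the set is discarded or filed under a smaller threshold, and no bucket receives a set after its step. At the end, every set has been picked or has no uncovered element. Hence the picked sets cover $U$.

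At the start of step $(\tau,g)$, every set $T$ with $r(T)>0$ is filed under a threshold of at most $\tau$. Since $r(T)$ never increases, we have $r(T)/c(T)<(1+\delta)\tau$ throughout the step. A set $S$ picked in the step covers at least $(1-\delta)^2\tau c(S)>0$ new elements at its turn. As
\[
\frac{(1-\delta)^2}{1+\delta}\ge1-3\delta\ge1-\eps,
\]
the picked sets form an $\eps$-greedy order.

\paragraph{Work of the selection routine} Let $\mu_{\tau,g}$ be the total length of the lists passed to Lemma~\ref{lem:select} in step $(\tau,g)$, and let $C_{\tau,g}$ be the set of elements first covered in that step.

\begin{claim}\label{clm:charge}
We have $\mu_{\tau,g}\le\frac2\delta\sum_{e\in C_{\tau,g}}x(e)$.
\end{claim}
\begin{proof}
Consider a set $S$ passed to the routine, with a list of length $\ell$ and with $r_0\ge\ell$ uncovered elements. We show that at least $\delta\ell$ of its listed elements lie in $C_{\tau,g}$. If $S$ is picked, all of them do. Otherwise, $r(S)$ falls from $r_0\ge\tau c(S)$ to less than $(1-\delta)\tau c(S)\le(1-\delta)r_0$. So $S$ loses more than $\delta r_0\ge\delta\ell$ elements. These are covered by other sets of group $g$, and hence they are listed.

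An element $e$ appears in these lists only if $d_g(e)\ge2$, and then it appears at most $d_g(e)\le2(d_g(e)-1)\le2x(e)$ times. Summing over the sets gives $\delta\mu_{\tau,g}\le\sum_{e\in C_{\tau,g}}2x(e)$.
\end{proof}

The sets $C_{\tau,g}$ are pairwise disjoint. Claim~\ref{clm:charge} and Lemma~\ref{lem:partition} therefore give
\[
\sum_{\tau,g}\mu_{\tau,g}\le\frac2\delta\sum_{e\in U}x(e)\le\frac{2m}{\delta K}.
\]
All calls to Lemma~\ref{lem:select} together take $O\big(\frac{m}{\delta K}\cdot\frac{\log^a m}{\delta}\big)=O(m)$ work.

\paragraph{Remaining work and depth} A set $S$ is visited at most once per threshold, so at most $R$ times. A visit that does not pick $S$ ends with $r(S)$ smaller than when $S$ was last filed, so there are also at most $|S|+1$ visits. Reading and filing cost $O(1+|S|/R)$ per visit. By the two bounds on the number of visits, this totals $O(|S|)$ for the set $S$, and $O(m)$ overall.

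In line 2, every scanned entry is either deleted for good or counted in $\mu_{\tau,g}$, so this line takes $O(m)$ work in total. Marking the covered elements takes $O(m)$ work by Lemma~\ref{lem:counter}, and the preprocessing takes $O(m)$ work as well. Finally, there are $RQ=\poly(\log m)$ steps, each of depth $\poly(\log m)$.
\end{proof}

\section{Set Cover and Maximum Coverage}
It remains to apply the classical analyses of the greedy algorithm~\cite{Chv79,NWF78} to an $\eps$-greedy order. We include them to track the dependence on $\eps$.

\setcover*
\begin{proof}
Apply Theorem~\ref{thm:greedy} with $\eps=1/\log^{\kappa+2}m$, and output the sets $S_1,\dots,S_t$. Give each element first covered by $S_i$ the price $y_e=c(S_i)/|S_i\cap U_i|$. The cover costs $\sum_e y_e$.

Fix $T\in\F$ and list its elements as $e_1,\dots,e_k$ in the order in which they are covered. Just before the set that first covers $e_j$ is picked, $T$ has at least $k-j+1$ uncovered elements. Thus
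\[
y_{e_j}\le \frac{c(T)}{(1-\eps)(k-j+1)},\qquad\text{and so}\qquad\sum_{e\in T}y_e\le \frac{H_s\,c(T)}{1-\eps}.
\]
For any fractional cover $(z_T)_{T\in\F}$, it follows that
\[
\sum_e y_e\le\sum_T z_T\sum_{e\in T}y_e\le\frac{H_s}{1-\eps}\sum_T z_T\,c(T).
\]
Since $H_s\le1+\ln m$, we have $H_s/(1-\eps)\le H_s+2\eps H_s\le H_s+1/\log^\kappa m$.
\end{proof}

\maxcover*
\begin{proof}
Apply Theorem~\ref{thm:greedy} with unit costs and $\eps=1/\log^\kappa m$. If the sequence has fewer than $k$ sets, it covers all of $U$. Otherwise, let $\mathrm{OPT}$ be the largest number of elements covered by $k$ sets, and let $z_i=\max\{0,\mathrm{OPT}-|S_1\cup\dots\cup S_i|\}$. After $i$ picks, one of the $k$ optimal sets has at least $z_i/k$ uncovered elements. Hence $z_{i+1}\le(1-(1-\eps)/k)\,z_i$, which gives
\[
z_k\le e^{\eps-1}\,\mathrm{OPT}\le(1/e+\eps)\,\mathrm{OPT}.\qedhere
\]
\end{proof}

\end{document}
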